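# Faster Algorithms for Diverse Collections in Matroids and Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three problems introduced by Fomin, Golovach, Panolan, Philip and Saurabh. Each asks for $k$ solutions whose pairwise symmetric differences have weight at least $d$. The solutions are bases of a matroid, common independent sets of two matroids, or perfect matchings of a graph. The fastest known algorithms take $2^{O(k^2d)}n^{O(1)}$ time, are randomized, and need the matroids to be linear. We solve all three problems deterministically in $2^{O(kd\log k)}n^{O(1)}$ time, with the matroids given by independence oracles.

The algorithm works for every set family over which linear functions can be maximized. It makes $(k^d\log n)^{O(1)}$ optimization calls, and we prove that $k^{\Omega(d)}$ calls are necessary. For $k^{5/4}\le d\le k^8$, the recent subexponential algorithms for satisfiability let us lower the exponent to $O(kd\sqrt{\log k})$. Lowering it further for general families would speed up 3-SAT.

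For diverse bases we also reduce the kernel from $O(k^3d^2)$ elements to fewer than $3kd$.

## 1 Introduction

This paper is about the cost of finding many far-apart solutions to a problem for which one optimal solution is easy to find.

**Diverse FPT algorithms.** A model rarely captures everything that its user cares about, so it helps to offer several solutions that differ substantially. Baste et al. [3] studied this task in parameterized complexity. Fomin et al. [6] showed that, for three classical problems, it is fixed-parameter tractable (FPT) in the number $k$ of solutions and their minimum distance $d$. There are $\binom k2$ distances to certify, and the known algorithms pay at least $2^{\Omega(d)}$ for each. We show that paying $k^{O(d)}$ per solution is enough.

**Our problems.** We treat the problems of [6] as cases of one general problem. An *optimization oracle* for a nonempty family $\mathcal F\subseteq 2^E$ takes a function $c\colon E\to\mathbb Z$ and returns a set $D\in\mathcal F$ that maximizes $c(D)=\sum_{e\in D}c(e)$. We write $n=|E|$.

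> **Weighted Diverse Sets**
>
> *Input:* An optimization oracle for $\mathcal F\subseteq2^E$, positive integer weights $\omega$ on $E$, and integers $k$ and $d$.
>
> *Task:* Decide whether there are $D_1,\dots,D_k\in\mathcal F$ with $\omega(D_i\triangle D_j)\ge d$ whenever $i\ne j$.

In **Weighted Diverse Bases**, $\mathcal F$ consists of the bases of a matroid. In **Weighted Diverse Common Independent Sets**, it consists of the common independent sets of two matroids. In **Diverse Perfect Matchings**, it consists of the perfect matchings of a graph, and all weights are 1. Matroids are given by independence oracles.

**Our results.** All our algorithms are deterministic. The main result is the following.

**Theorem 1.** *Weighted Diverse Sets can be solved in $2^{O(kd\log k)}n^{O(1)}$ time with $(k^d\log n)^{O(1)}$ oracle calls. In particular, Weighted Diverse Bases, Weighted Diverse Common Independent Sets and Diverse Perfect Matchings can be solved in $2^{O(kd\log k)}n^{O(1)}$ time.*

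The table compares this with earlier bounds, omitting polynomial factors.

| Solutions | Fomin et al. [6] | Eiben et al. [5], randomized | Theorem 1 |
|---|---|---|---|
| Bases | $2^{O(k^2d\log(kd))}$ | $2^{O(k^2d)}$, linear matroids | $2^{O(kd\log k)}$ |
| Common independent sets | $2^{O(k^3d^2\log(kd))}$ | $2^{O(k^2d)}$, linear matroids | $2^{O(kd\log k)}$ |
| Perfect matchings | $2^{2^{O(kd)}}$, randomized | $2^{d\binom k2}$ | $2^{O(kd\log k)}$ |

Theorem 1 comes from a compression of the family. Call $\mathcal K\subseteq\mathcal F$ a *sparsifier* if for every $D\in\mathcal F$ and all $F_1,\dots,F_{k-1}\subseteq E$ there is $D'\in\mathcal K$ with
$$\omega(D'\triangle F_j)\ge\min\{d,\ \omega(D\triangle F_j)\}\qquad\text{for all } j. \tag{1}$$
This is the weighted form of a notion due to Kumabe [12].

**Theorem 2.** *A sparsifier of size $(k^d\log n)^{O(1)}$ can be computed in $(k^dn)^{O(1)}$ time with $(k^d\log n)^{O(1)}$ oracle calls.*

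In a polynomial range of the parameters we can go below $kd\log k$. The next theorem uses the recent refutation of the Exponential Time Hypothesis, in the form stated in the preprint [11] (Proposition 10 below). Our other theorems do not depend on it.

**Theorem 3.** *If $k^{5/4}\le d\le k^8$, then Weighted Diverse Sets, and hence each of the three problems above, can be solved in $2^{O(kd\sqrt{\log k})}n^{O(1)}$ time.*

For bases, Fomin et al. [6] gave a kernel with $O(k^3d^2)$ elements, of size $O(k^6d^4\log q)$ over $\mathrm{GF}(q)$. We make the number of elements linear in $kd$.

**Theorem 4.** *Given an instance of Weighted Diverse Bases, in polynomial time we can either conclude that it is a yes-instance or find an equivalent instance on a minor with fewer than $3kd$ elements. For matroids represented over $\mathrm{GF}(q)$, this gives a kernel of size $O(k^2d^2\log q)$.*

We now turn to the limits of the general approach. The number of oracle calls in Theorem 1 is optimal, up to the constant in the exponent and the polylogarithmic factor.

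**Theorem 5.** *Let $k\ge3$ and $d\ge8$. Every algorithm for Weighted Diverse Sets, even a randomized one with error probability $1/3$, needs at least $\frac13k^{d/128}$ oracle calls in the worst case. This holds for unit weights and $n=O(kd)$.*

The running time is tied to that of 3-SAT.

**Theorem 6.** *Let $k\ge 64$ be a power of $64$, and let $\Phi$ be a 3-CNF formula with $N\ge k^3$ clauses. In $2^{O(N/k)}$ time we can construct an instance of Weighted Diverse Sets that is a yes-instance if and only if $\Phi$ is satisfiable. It has unit weights, an explicitly listed family, the given value of $k$, and $d=\Theta(N/(k\log k))$.*

Take $k=\Theta(N^{1/4})$. Then $kd\log k=\Theta(N)$, and $d$ lies in the range of Theorem 3. An exponent of $o(kd\sqrt{\log k})$ in that theorem would therefore solve 3-SAT in $2^{o(N/\sqrt{\log N})}$ time, which beats the best bound known to us. An exponent of $O(kd)$ would give $2^{O(N/\log N)}$. Theorems 5 and 6 concern general families. We do not prove matching lower bounds for the three concrete problems.

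**Our methods.** As in [6, 12], we first choose far-apart solutions greedily and call them centers. The difficulty is to find a solution that is far from all current centers. By iterating the argument behind Bondy's theorem [4], we find $O(kd)$ elements with the following property: once the intersection of a solution with these elements is fixed, all centers that can still be close to it agree on the remaining elements. One linear optimization then moves away from all of them at once.

If the greedy process stops early, every solution is close to a center. We then maximize the distance from each center inside each member of a small separating family. Separating families are used in a similar way to compute representative sets [7].

For Theorem 3 we verify the distances on one part of the ground set at a time, which gives a constraint system of size $O(kd\log k)$. For Theorem 4 we apply the matroid union theorem to each weight class separately.

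**Related work.** Eiben, Koana and Wahlström [5] obtained the bounds in the table by determinantal sieving. Their method needs an efficiently computable generating polynomial for the solutions, and its exponent has a small explicit constant.

Kumabe [12] introduced max-distance sparsifiers and used them to prove fixed-parameter tractability for many unweighted families. His construction for the parameter $k+d$ is randomized. It uses the sunflower lemma and a second oracle, which finds solutions at an exactly prescribed distance. Ashok et al. [2] give a $2^{O(ks\log(ks))}$ bound in a related oracle model, where $s$ is the size of the solutions. Our bounds do not depend on $s$.

Golovach, Majumdar and Saurabh [8] give kernels for diverse spanning trees with additional constraints. Goswami et al. [9] give approximation algorithms for diverse bases. They also show that finding a basis at distance $d$ from $k$ given bases is W[1]-hard for the parameter $d$. Lemma 14 solves that problem exactly in $k^{O(d)}n^{O(1)}$ time.

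**Organization of the rest of the paper.** Section 2 lists the tools we use. Section 3 proves Theorems 1 and 2, and Section 4 proves Theorem 3. The kernel is in Section 5 and the hardness results are in Section 6. Section 7 closes with open questions.

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$, and logarithms have base 2. The *Hamming distance* of sets $A$ and $B$ is $|A\triangle B|$. We assume $k\ge2$, $d\ge1$ and $n\ge2$, since the other cases are trivial. Replacing each weight by $\min\{d,\omega(e)\}$ does not change $\min\{d,\omega(A)\}$ for any set $A$, so we assume that all weights are at most $d$.

**Optimization oracles.** We always use the oracle in the following way.

**Observation 7.** *Let $C\subseteq E$, $P\subseteq T\subseteq E$ and $w\colon E\to\{0,\dots,d\}$. One oracle call finds a set $D\in\mathcal F$ that maximizes $w(D\triangle C)$ subject to $D\cap T=P$, or shows that there is no such set.*

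*Proof.* Let $\Lambda=w(E)+1$. Put $c=\Lambda$ on $P$ and $c=-\Lambda$ on $T\setminus P$. Outside $T$, put $c=-w$ on $C$ and $c=w$ elsewhere. Up to an additive constant, $c(D)$ equals $w((D\triangle C)\setminus T)-\Lambda|(D\cap T)\triangle P|$. ∎

**Derandomization and satisfiability.** We need three known results.

**Proposition 8** ([13]). *Given $m$, $n$ and $\varepsilon\in(0,1)$, one can construct in $(mn/\varepsilon)^{O(1)}$ time a subset of $[m]^n$ of size $(m\log n/\varepsilon)^{O(1)}$ that meets every product $R_1\times\dots\times R_n\subseteq[m]^n$ of size at least $\varepsilon m^n$.*

**Proposition 9** ([1]). *Given $t$, one can construct in $(tn)^{O(1)}$ time a family of $t^{O(1)}\log n$ functions $E\to[t^2]$ such that every set of at most $t$ elements is mapped injectively by one of them.*

Koana, Kumabe and Nederlof state the following extension of the 2026 satisfiability algorithms of OpenAI and of Claude (Anthropic).

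**Proposition 10** ([11, Theorem 2.2]). *Consider a system of constraints on $N$ Boolean variables. Suppose that each constraint reads at most $N^{9/10}$ variables and can be evaluated in $N^{O(1)}$ time, and that the numbers of variables read sum to $O(N)$. Then satisfiability of the system can be decided deterministically in $2^{O(N/\sqrt{\log N})}$ time.*

**Matroids.** We follow Schrijver [14]. The dual of $M$ is denoted by $M^*$. An independence oracle for $M$ gives polynomial-time oracles for its minors and their duals.

**Proposition 11** (Matroid union; see [14, Chapter 42]). *The unions of $k$ independent sets of $M$ are the independent sets of a matroid $M^{(k)}$, whose rank function is*
$$\operatorname{rank}_k(W)=\min_{A\subseteq W}\bigl(|W\setminus A|+k\operatorname{rank}(A)\bigr).$$
*A largest subset of $W$ that is independent in $M^{(k)}$ can be found in polynomial time.*

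Taking complements preserves symmetric differences, which gives the following.

**Observation 12** ([6]). *The instances $(M,\omega,k,d)$ and $(M^*,\omega,k,d)$ of Weighted Diverse Bases are equivalent.*

## 3 An FPT algorithm for Weighted Diverse Sets

In this section we construct the sparsifier and derive the main theorem. We start with a small set of elements that records the distances between given sets, up to a threshold.

**Lemma 13.** *Given $C_1,\dots,C_q\subseteq E$ and $t\ge1$, we can find in polynomial time a set $T$ with $|T|\le t(q-1)$ such that, for all $i,j$, either $C_i\triangle C_j\subseteq T$ or $|(C_i\triangle C_j)\cap T|\ge t$.*

*Proof.* Start with $T=\emptyset$ and perform $t$ rounds. A round starts with $R=\emptyset$. While there are $i,j$ with $C_i\cap R=C_j\cap R$ and $C_i\triangle C_j\not\subseteq T$, add to $R$ an element of $(C_i\triangle C_j)\setminus T$. The round ends by adding $R$ to $T$.

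Each addition to $R$ increases the number of distinct sets among $C_1\cap R,\dots,C_q\cap R$. Hence $|R|\le q-1$ in every round. If $C_i\triangle C_j\not\subseteq T$ at the end, then this held throughout, so every round added a new element of $C_i\triangle C_j$ to $T$. ∎

**Lemma 14.** *Given $C_1,\dots,C_q\subseteq E$ with $1\le q\le k$, and an integer $\rho\ge1$, we can find $D\in\mathcal F$ with $|D\triangle C_i|\ge\rho$ for all $i$, or conclude that none exists. This takes $k^{O(\rho)}$ oracle calls and $k^{O(\rho)}n^{O(1)}$ time.*

*Proof.* Apply Lemma 13 with $t=2\rho$, so that $|T|\le2k\rho$. The *trace* of $D\in\mathcal F$ is $D\cap T$. A trace $P$ is *near* $C_i$ if $|P\triangle(C_i\cap T)|<\rho$. The number of traces that are near some $C_i$ is at most
$$k\sum_{j\le\rho}\binom{2k\rho}{j}\le k(6k)^\rho .$$

We list the traces by a depth-first search that decides on the elements of $T$ one at a time. The search enters a branch only if some member of $\mathcal F$ agrees with the decisions made so far, which we test by Observation 7. Every branch entered leads to a trace, so the search makes $O(|T|+1)$ calls per trace. We process each trace $P$ as follows.

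- If $P$ is near no $C_i$, return any member of $\mathcal F$ with trace $P$.
- Otherwise, pick $i$ such that $P$ is near $C_i$. Find $D_P\in\mathcal F$ with trace $P$ that maximizes $|D_P\triangle C_i|$. Return $D_P$ if it has Hamming distance at least $\rho$ from all of $C_1,\dots,C_q$.

If the list ends, report that no set exists. At most $k(6k)^\rho+1$ traces are processed, and any returned set is a correct answer.

Suppose that $D$ is a correct answer and that we process its trace $P$. In the first case we return a set. In the second case, consider any $C_j$. If $P$ is not near $C_j$, then $|D_P\triangle C_j|\ge\rho$.

If $P$ is near $C_j$, then $|(C_i\triangle C_j)\cap T|<2\rho$ by the triangle inequality. So $C_i$ and $C_j$ agree outside $T$. It follows that $|D'\triangle C_j|-|D'\triangle C_i|$ is the same for all sets $D'$ with trace $P$. Hence $D_P$ also maximizes the distance from $C_j$ among members of $\mathcal F$ with this trace, and $|D_P\triangle C_j|\ge|D\triangle C_j|\ge\rho$. Thus $D_P$ is returned. ∎

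**Lemma 15.** *With $k^{O(d)}$ oracle calls and in $k^{O(d)}n^{O(1)}$ time, we can find one of the following:*

1. *$k$ members of $\mathcal F$ with pairwise Hamming distances at least $2d$;*
2. *fewer than $k$ sets, called centers, such that every member of $\mathcal F$ has Hamming distance less than $2d$ from some center.*

*Proof.* Start with any member of $\mathcal F$. Add further members using Lemma 14 with $\rho=2d$, until there are $k$ of them or none can be added. ∎

The next lemma handles all the solutions that are close to one center.

**Lemma 16.** *Given $C\subseteq E$, we can compute a family $\mathcal K_C\subseteq\mathcal F$ with the following property. For every $D\in\mathcal F$ with $|D\triangle C|\le2d$ and all $F_1,\dots,F_{k-1}\subseteq E$, some $D'\in\mathcal K_C$ satisfies (1). Both $|\mathcal K_C|$ and the number of oracle calls are $(k^d\log n)^{O(1)}$, and the running time is $(k^dn)^{O(1)}$.*

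*Proof.* Apply Proposition 8 with $m=k$ and $\varepsilon=(2k)^{-2d}$, indexing the coordinates by $E$. For each point $z$ obtained, put the set $\{e:z_e=1\}$ into a family $\mathcal H$.

Let $X,Y\subseteq E$ be disjoint, with $|X|\le2d$ and $|Y|\le kd$. The points that equal 1 on $X$ and differ from 1 on $Y$ form a product set. Its density is at least
$$k^{-2d}(1-1/k)^{kd}\ge k^{-2d}4^{-d}=\varepsilon .$$
So some $H\in\mathcal H$ contains $X$ and is disjoint from $Y$.

For each $H\in\mathcal H$, find a set $D_H\in\mathcal F$ that maximizes $\omega(D_H\triangle C)$ subject to $D_H\triangle C\subseteq H$, if there is one. This is Observation 7 with $T=E\setminus H$ and $P=C\cap T$. Let $\mathcal K_C$ consist of these sets.

Now fix $D$ and $F_1,\dots,F_{k-1}$. Put $X=D\triangle C$ and $Z_j=F_j\triangle C$. Choose $Y_j\subseteq Z_j\setminus X$ of size $\min\{d,|Z_j\setminus X|\}$. Take $H\in\mathcal H$ that contains $X$ and avoids every $Y_j$. The set $D$ is a candidate for $D_H$. So $D'=D_H$ exists, and $X'=D'\triangle C$ satisfies $X'\subseteq H$ and $\omega(X')\ge\omega(X)$.

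Note that $D'\triangle F_j=X'\triangle Z_j$ and $D\triangle F_j=X\triangle Z_j$. If $|Y_j|=d$, then $Y_j\subseteq X'\triangle Z_j$ gives $\omega(D'\triangle F_j)\ge d$. Otherwise $Y_j=Z_j\setminus X$, so $X'\cap Z_j\subseteq X\cap Z_j$. In this case
$$\omega(X'\triangle Z_j)=\omega(X')+\omega(Z_j)-2\omega(X'\cap Z_j)\ge\omega(X)+\omega(Z_j)-2\omega(X\cap Z_j)=\omega(X\triangle Z_j).$$
Hence (1) holds in both cases. ∎

We can now prove the two theorems.

*Proof of Theorem 2.* Apply Lemma 15. In the first outcome, the $k$ sets themselves form a sparsifier. Indeed, each $F_j$ has Hamming distance less than $d$ from at most one of them, so one of them has distance at least $d$ from all of $F_1,\dots,F_{k-1}$. In the second outcome, the union of the families $\mathcal K_C$ over all centers $C$ is a sparsifier by Lemma 16. ∎

*Proof of Theorem 1.* Compute a sparsifier $\mathcal K$. Given a solution $D_1,\dots,D_k$, we can replace its sets by members of $\mathcal K$ one at a time, applying (1) with the other $k-1$ current sets as $F_1,\dots,F_{k-1}$. All pairwise distances stay at least $d$.

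It therefore suffices to test the $|\mathcal K|^k=k^{O(kd)}(\log n)^{O(k)}$ tuples from $\mathcal K$. Since $(\ln n)^m\le m!\,n$ for every $m$, this number is at most $k^{O(kd)}n$.

For the three concrete problems, the oracle can be implemented in polynomial time [14]. For bases we use the greedy algorithm. For common independent sets we use weighted matroid intersection, after deleting the elements with $c(e)\le0$. For perfect matchings we first check that one exists, and then use Edmonds' weighted matching algorithm. ∎

The same proof covers edge-weighted perfect matchings, common bases of two matroids, and arborescences.

## 4 A faster algorithm for a range of parameters

In this section we replace the exhaustive search of the sparsifier with a call to Proposition 10. That proposition allows each variable to be read only a constant number of times on average. So we cannot use one constraint for each pair of solutions that reads both of them. Instead, one constraint computes all pairwise distances on a small part of the ground set.

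*Proof of Theorem 3.* We may assume that $k$ is large, since otherwise Theorem 1 suffices. Apply Lemma 15. In the first outcome we have a yes-instance. Otherwise, compute the sparsifier $\mathcal K$. We look for a solution $D_1,\dots,D_k\in\mathcal K$ and make three guesses about it, trying all possibilities.

1. For each $i$, guess a center $C_i$ with $|D_i\triangle C_i|<2d$. Call a pair $i<j$ *close* if $|C_i\triangle C_j|<5d$. If the pair is not close, then any two sets within distance $2d$ of $C_i$ and $C_j$, respectively, are at distance at least $d$.

2. Let $R$ be the union of all the sets $D_i\triangle C_i$ and of the sets $C_i\triangle C_j$ for close pairs. Then $|R|\le t$, where $t=7k^2d$. Guess a function $h$ from Proposition 9 that is injective on $R$.

   Let $U=[t^2]\times[d]$, and give $(a,b)\in U$ weight $b$. For $A\subseteq E$, let $\pi(A)$ consist of the elements of $U$ that equal $(h(e),\omega(e))$ for an odd number of $e\in A$. The map $\pi$ commutes with symmetric difference and never increases size or weight. It preserves the weight of every subset of $R$. Put $X_i=\pi(D_i\triangle C_i)$ and $Z_{ij}=\pi(C_i\triangle C_j)$.

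3. Order $U$. Each element lies in at most $k$ of the sets $X_i$, and $\sum_i|X_i|<2kd$. So $U$ can be cut greedily into $g=O(d/k)$ intervals $U_1,\dots,U_g$ with $\sum_i|X_i\cap U_a|\le2k^2$ for each $a$. Guess these intervals and all the numbers $|X_i\cap U_a|$, subject to the stated bounds.

Since $|U|=k^{O(1)}$ and $d\ge k$, there are $k^{O(d)}\log n$ guesses in total.

For each guess we build a constraint system. For every $i$ and $a$, it has a list of elements of $U_a$ of the guessed length, which is meant to be $X_i\cap U_a$. For every close pair $i<j$ and every $a$, it has an integer $y_{ija}\in\{0,\dots,d\}$. Each list entry and each integer is encoded by $O(\log k)$ Boolean variables. The constraints are as follows.

- For each $i$: the lists of $i$ enumerate, in order, a set $X_i=\pi(D\triangle C_i)$, where $D\in\mathcal K$ and $|D\triangle C_i|<2d$.
- For each $a$: $y_{ija}=\min\{d,\ \omega((X_i\triangle X_j\triangle Z_{ij})\cap U_a)\}$ for all close pairs.
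- For each close pair: $\sum_a y_{ija}\ge d$.

A satisfying assignment gives sets $D_1,\dots,D_k\in\mathcal K$ with $\omega(D_i\triangle D_j)\ge\omega(\pi(D_i\triangle D_j))\ge d$ for all close pairs. These sets form a solution. Conversely, if a solution exists, then for the correct guess $D_i\triangle D_j\subseteq R$ for all close pairs, and the system is satisfiable.

There are $O((kd+k^2g)\log k)=O(kd\log k)$ variables, and each is read by two constraints. Add unused variables so that their number is $N=\Theta(kd\log k)$. Each constraint reads $O((d+k^2)\log k)$ variables. The assumption $k^{5/4}\le d\le k^8$ gives $\max\{d,k^2\}\le(kd)^{8/9}$, so this is at most $N^{9/10}$ for large $k$.

Constraints of the first kind are evaluated in $N^{O(1)}$ time by a lookup in a precomputed search tree, and the others are evaluated directly. By Proposition 10, each system is decided in $2^{O(N/\sqrt{\log N})}=2^{O(kd\sqrt{\log k})}$ time. ∎

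## 5 Kernelization for Weighted Diverse Bases

In this section we show that one reduction rule, applied to the matroid and to its dual, leaves fewer than $3kd$ elements.

**Lemma 17.** *Let $W\subseteq E(M)$ consist of elements of equal weight, and let $S$ be a largest subset of $W$ that is independent in $M^{(k)}$. Then deleting $W\setminus S$ gives an equivalent instance.*

*Proof.* By Proposition 11, there is $A\subseteq W$ with $|S|=|W\setminus A|+k\operatorname{rank}(A)$. Since $|S\cap A|\le k\operatorname{rank}(A)$, it follows that $W\setminus A\subseteq S$ and that $S\cap A$ is a disjoint union of $k$ bases $T_1,\dots,T_k$ of $A$. In particular, the deletion preserves the rank of $M$. So every solution of the new instance is a solution of the old one.

Conversely, let $B_1,\dots,B_k$ be a solution for $M$. As $T_i$ spans $A$, we can extend $B_i\setminus A$ to a basis $B_i'$ of $M$ using elements of $T_i$. This basis avoids $W\setminus S$, agrees with $B_i$ outside $A$, and satisfies $|B_i'\cap A|=|B_i\cap A|$. The sets $B_i'\cap A$ are pairwise disjoint, so for $i\ne j$,
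$$|(B_i'\triangle B_j')\cap A|=|B_i\cap A|+|B_j\cap A|\ge|(B_i\triangle B_j)\cap A|.$$
All elements of $A$ have the same weight. Hence no distance decreases. ∎

**Lemma 18.** *Let $B$ be a basis of $M$ and let $Z=E(M)\setminus B$. Suppose that, for each $w$, the set $Z_w$ of elements of $Z$ of weight $w$ is independent in $M^{(k)}$. If $|Z|\ge3kd/2$, then $(M,\omega,k,d)$ is a yes-instance.*

*Proof.* Run the greedy algorithm for $M^{(k)}$ on $Z$, in order of decreasing weight, and call the result $S$. For each $w$, the number of elements of $S$ of weight at least $w$ is $\operatorname{rank}_k(Z_w\cup\dots\cup Z_d)$, which is at least $|Z_w|$. Summing over $w\in[d]$ gives $\omega(S)\ge|Z|\ge3kd/2$.

Partition $S$ into $k$ independent sets of $M$. From each of them, repeatedly remove a *piece*, that is, an inclusion-wise minimal subset of weight at least $d/2$. A piece is either a single element or a union of two sets of weight less than $d/2$, so it weighs at most $d$. Each of the $k$ remainders weighs less than $d/2$. If there were fewer than $k$ pieces, we would have $\omega(S)<3kd/2$.

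So there are $k$ disjoint independent pieces $P_1,\dots,P_k\subseteq Z$. Extend each $P_i$ to a basis $B_i$ using elements of $B$. Then $P_i\cup P_j\subseteq B_i\triangle B_j$ for $i\ne j$, and this set weighs at least $d$. ∎

*Proof of Theorem 4.* While some weight class is dependent in $M^{(k)}$ or in $(M^*)^{(k)}$, apply Lemma 17 to this class in $M$ or in $M^*$. This is safe by Observation 12. Each application deletes or contracts at least one element, so the process takes polynomial time.

If the final minor has fewer than $3kd$ elements, output it. Otherwise, take any of its bases. Either this basis or its complement has at least $3kd/2$ elements. Lemma 18, applied to the dual in the first case and to the minor itself in the second, shows that we have a yes-instance.

A representation of the minor over $\mathrm{GF}(q)$ is obtained by Gaussian elimination and has $O(k^2d^2)$ entries. The weights take $O(kd\log(2d))$ bits. ∎

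## 6 Hardness of Weighted Diverse Sets

We first bound the number of oracle calls. The proof hides a single set from the oracle, as is usual in lower bounds for matroid oracles [10].

*Proof of Theorem 5.* Let $q\ge2$ be the largest integer with $q^2(q-1)/2\le k-1$. Then $k^{1/4}\le q\le k-1$. Put $r_0=\lfloor d/4\rfloor$. We choose $r$ with $r_0/2\le r\le r_0$ below.

For a word $x\in[q]^r$, let $S_x=\{(i,x_i):i\in[r]\}$. A *test* is a pair $(Q,t)$ with $Q\subseteq[r]\times[q]$ and $|Q|\le r$. The word $x$ passes it if $|S_x\cap Q|\le t$. A word is *good* if it passes all the following tests.

- If $r_0\le q$, let $r$ be the largest even number that is at most $r_0$. Use the tests $(\{(2i-1,a),(2i,b)\},1)$ for all $i\in[r/2]$ and $a\ne b$. The good words are those with $x_{2i-1}=x_{2i}$ for all $i$.
- If $r_0>q$, let $r$ be the largest multiple of $q$ that is at most $r_0$. Use the tests $([r]\times\{a\},r/q)$ for all $a\in[q]$. The good words are those in which all letters are equally frequent. There are at least $(q!)^{r/q}\ge q^{r/2}$ of them.

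In both cases there are at most $k-1$ tests and at least $q^{r/2}\ge k^{d/128}$ good words. No two good words differ in exactly one position. Add copies of $(\emptyset,0)$ to get exactly $k-1$ tests $(Q_j,t_j)$.

Let $A_j$ consist of $Q_j$ and $d-r-|Q_j|+2t_j$ new elements that belong to no other set. There are at least $d/2$ of these, so the sets $A_j$ have pairwise distances at least $d$. Moreover,
$$|S_x\triangle A_j|=d+2(t_j-|S_x\cap Q_j|)\qquad\text{and}\qquad|S_x\triangle S_y|\le2r<d .$$
Let $\mathcal F_0$ consist of all the $A_j$ and of the sets $S_y$ for words $y$ that are not good. For a good word $x$, let $\mathcal F_x=\mathcal F_0\cup\{S_x\}$. A solution must consist of all the $A_j$ and the set of one good word. Hence $\mathcal F_0$ is a no-instance and every $\mathcal F_x$ is a yes-instance. The ground set has size $O(kd)$.

Number the elements $e_1,\dots,e_n$. Let the oracle break ties by maximizing $c'(e_i)=2^nc(e_i)+2^{i-1}$, which takes distinct values on distinct sets. Suppose that a query $c$ gets different answers for $\mathcal F_0$ and $\mathcal F_x$. Then $c'(S_x)>c'(S_y)$ for every $y$ that differs from $x$ in one position. So $x_i$ is the unique letter $a$ that maximizes $c'((i,a))$, for every $i$. Thus each query distinguishes at most one $\mathcal F_x$ from $\mathcal F_0$.

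Consider an algorithm that makes at most $m$ calls, and fix its random bits. It runs identically on $\mathcal F_0$ and $\mathcal F_x$ for all but at most $m$ good words $x$. For a uniformly random good $x$, the two acceptance probabilities therefore differ by at most $m/k^{d/128}$. They must differ by at least $1/3$. ∎

We now reduce from 3-SAT. The $k$ solutions act as the vertices of a network, and the distance constraints force adjacent vertices to agree on a long message.

*Proof of Theorem 6.* Write $k=m^3$, $m=p^2$ and $p=2^\beta$. Let $V=(\mathbb F_m)^3$, viewed as a vector space over $\mathbb F_2$. Let $S$ consist of the vectors with exactly one nonzero coordinate, and put $\Delta=|S|=3(m-1)$. Let $G$ be the graph on $V$ in which $u$ and $v$ are adjacent if $u+v\in S$.

*Distributing the formula.* By the standard transformation, we may assume that each variable occurs at most three times. This changes $N$ by a constant factor. Spread the variables evenly over $V$, and do the same with the clauses. Each occurrence of a variable stored at $u$ in a clause stored at $v$ gives a *request* with source $u$ and target $v$. For some integer $\ell=\Theta(N/(km))$, each vertex is the source of at most $m\ell$ requests and the target of at most $m\ell$ requests.

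**Claim 19.** *In polynomial time we can assign to each request a path in $G$ from its source to its target, so that each edge lies on at most $28\ell$ paths.*

*Proof of the claim.* We use intermediate vertices, as in Valiant–Brebner routing [15]. Handle the requests one by one. For a request $(u,v)$ we choose a vertex $w$. We walk from $u$ to $w$ and from $v$ to $w$, in three hops each, where hop $i$ sets coordinate $i$ to $w_i$. A hop is an ordered pair of equal or adjacent vertices.

As $w$ varies, there are $m^i$ possible $i$-th hops from $u$, and all arise equally often. They can serve as $i$-th source hops only for requests whose source agrees with $u$ in coordinates $i,\dots,3$. There are at most $m^i\ell$ such requests. So at most one seventh of these hops have already been used $7\ell$ times in this role. The same holds on the side of $v$.

Hence some $w$ avoids such hops in all six roles, and we choose it. An edge can be used in two directions and on two sides, so it is used at most $28\ell$ times. Finally, shorten each walk to a path. ◁

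Let $L$ be the least multiple of $k$ with $L\beta\ge28\ell$. Since $N\ge k^3$, we have $L=\Theta(N/(km\log k))$. Each edge will carry a *message* in $\mathbb F_p^L$, which we view as $L\beta$ bits. One bit is reserved for each path through the edge. A vertex $v$ *accepts* the messages on its incident edges if both of the following hold.

- For each path with $v$ in its interior, the two bits of this path at $v$ are equal.
- Some assignment to the variables stored at $v$ agrees with the first bits of the paths leaving $v$. Together with the last bits of the paths arriving at $v$, it satisfies the clauses stored at $v$.

Then $\Phi$ is satisfiable if and only if there are messages that all vertices accept.

*Encoding the messages.* Let $W=\{(z,z,z):z\in\mathbb F_m\}$. A *block* is a pair $(s,B)$, where $s\in S$ and $B$ is a coset of the subspace $W+\{0,s\}$. It has $2m$ vertices, and its *edges* are the $m$ pairs $\{u,u+s\}\subseteq B$. Every edge of $G$ is an edge of exactly one block.

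Every element of $W+\{0,s\}$ other than $0$ and $s$ has at least two nonzero coordinates. So two vertices of a block are adjacent in $G$ only if they form an edge of that block.

Index the edges of each block by the pairs $(\sigma,j)\in\mathbb F_p\times[p]$. A *word* is a sequence of $2L$ points of $\mathbb F_p^2$. Position $c$ is *active* for the edge $(\sigma,j)$ if $c\equiv j\pmod2$. On this edge, a word *decodes* to the message that lists $y-\sigma x$ for the points $(x,y)$ in the $L$ active positions.

**Claim 20.** *For any messages on the edges of a block, there are words that decode to them and that pairwise differ in every position.*

*Proof of the claim.* Fix a position. It is active for $p/2$ edges with each value of $\sigma$, and each of these edges needs a point on a prescribed line of slope $\sigma$. Any $a$ of these edges have at least $b=\lceil2a/p\rceil$ distinct slopes, and $b\le p$. Their lines therefore cover at least $bp-\binom b2\ge bp/2\ge a$ points. By Hall's theorem, the active edges can be given distinct points. The other edges receive the remaining points, one each. ◁

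*The family.* A *state* of $v$ consists of one word for each incident edge, such that $v$ accepts the decoded messages. If some vertex has no state, then $\Phi$ is unsatisfiable, and we output a no-instance. Otherwise, for each vertex $v$ and each of its states, we put into $\mathcal F$ a set with two parts.

- The *data part* contains the element $(s,B,c,z)$ for each block $(s,B)$ containing $v$ and each position $c$. Here $z$ is the point in position $c$ of the word for the edge $\{v,v+s\}$.
- The *fixed part* contains the element $(s,f,h,f(v))$ for each $s\in S$, each linear map $f\colon V\to\mathbb F_2$ with $f(s)=1$, and each $h\in[8L/k]$.

The two parts have $2L\Delta$ and $4L\Delta$ elements, respectively. Put $d=8L\Delta=\Theta(N/(k\log k))$. Two sets are then at distance at least $d$ exactly when they share at most $2L\Delta$ elements. Each vertex has at most $m^{2L\Delta}=2^{O(N/k)}$ states, so $\mathcal F$ can be listed in $2^{O(N/k)}$ time.

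Consider sets that belong to vertices $u$ and $v$. For a given $s$, their fixed parts share $4L$ elements if $u=v$, no elements if $u+v=s$, and $2L$ elements otherwise. This leads to three cases.

- If $u=v$, the sets are too close.
- If $u$ and $v$ are adjacent, the fixed parts share $2L(\Delta-1)$ elements. The vertices lie in only one common block, so the data parts share at most $2L$ elements. The sets are far enough apart.
- If $u$ and $v$ are distinct and nonadjacent, the fixed parts share $2L\Delta$ elements. The sets are far enough apart exactly when their data parts are disjoint.

Suppose that $\Phi$ is satisfiable. Take accepted messages, encode them by Claim 20, and let both ends of each edge use the word of that edge. Distinct nonadjacent vertices in a common block belong to different edges of it, so their data parts are disjoint. We obtain a solution.

Conversely, a solution has exactly one set for each of the $k$ vertices. Fix a block and a position. The $2m$ vertices of the block choose among $m$ points, and two of them can choose the same point only if they form an edge of the block. So each point is chosen by exactly the two ends of an edge. Hence the two ends of every edge use the same word and decode the same message. All vertices accept these messages, so $\Phi$ is satisfiable. ∎

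## 7 Conclusion

We gave one deterministic $2^{O(kd\log k)}n^{O(1)}$-time algorithm for diverse bases, diverse common independent sets and diverse perfect matchings, and a kernel with $O(kd)$ elements for the first problem. For general families, the number of oracle calls is settled up to the constant in the exponent and a polylogarithmic factor. The optimal running time is not settled, and the following questions remain.

- Does the bound of Theorem 3 hold for all $k$ and $d$?
- Can the three concrete problems be solved in $2^{O(kd)}n^{O(1)}$ time? Theorem 6 shows only that such a bound for all families would improve on 3-SAT. For uniform matroids, such an algorithm would decide in $2^{O(r^3)}$ time whether a projective plane of order $r$ exists: take rank $r+1$, $n=k=r^2+r+1$ and $d=2r$.
- Do Weighted Diverse Common Independent Sets and Diverse Perfect Matchings have polynomial kernels?
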